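# Iwahori Whittaker functions for all reductive p-adic groups and their tame covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frechette, Friedberg and Gustafsson computed all values of the Iwahori Whittaker functions of unramified principal series of unramified groups. We extend this to every connected reductive group over a nonarchimedean local field, every finite central extension of degree prime to the residue characteristic, every depth-zero principal series, and every nondegenerate character. We deduce a Casselman–Shalika formula for all these groups at every special vertex.

## 1. Introduction

### Previous results

Casselman and Shalika [CS] computed the spherical Whittaker function of an unramified group at a hyperspecial vertex. Other proofs in that generality are in [GK] and [L2]. McNamara [Mc] extended the formula to tame covers of unramified groups.

At Iwahori level, the Whittaker functions of unramified principal series have been computed by Demazure operators for:

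- split groups, by Brubaker–Bump–Licata [BBL] and Brubaker–Buciumas–Bump–Gustafsson [B1];
- metaplectic covers of split groups, by Patnaik–Puskás [PP] and in [B2], following the operators of [CGP];
- unramified quasi-split groups, by Frechette–Friedberg–Gustafsson [FFG].

Related work describes the Gelfand–Graev representation as a Hecke module. Gao, Gurevich and Karasiewicz [GGK] do this at pro-$p$ Iwahori level for tame covers of split groups. Luo [L1] does it at Iwahori level for all linear reductive groups in characteristic zero; see also the work of Opdam and Solleveld discussed there.

### What is new

Theorem A computes every value of a basis of pro-$p$ Iwahori Whittaker functions, with the following freedom.

1. The group may be ramified, even wildly, and need not be quasi-split. There is no restriction on the characteristic or the residue characteristic.
2. The group may be replaced by any finite central extension of degree prime to $p$.
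3. The inducing representation of the minimal Levi subgroup may be any finite-dimensional depth-zero representation.
4. The nondegenerate character and the special vertex are arbitrary and independent of each other.

Theorem B is the resulting Casselman–Shalika formula. It removes the hypothesis of [CS] and [Mc] that the group be unramified.

Theorem C specializes both results to unramified principal series of linear groups, the setting of [L1]. It contains the recursion, the Hecke relations and the Casselman–Shalika formula of [FFG]. It also shows that at some special vertices the spherical Whittaker function is no longer given by a single Weyl character.

Covers of degree divisible by $p$ and principal series of positive depth are not treated.

### Method

The proof uses neither intertwining operators nor the classification of rank-one groups. It rests on one identity among Gauss sums attached to the walls of the apartment (Lemma 2).

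Several ideas are borrowed. The universal principal series is used as in [HKP], and the pro-$p$ Iwahori subgroup of a cover as in [GGK]. The sums $\theta$ below occur in the quadratic relations of [V]. Braid relations are deduced from the recursion as in [BBL]. The symmetrizer is identified from its top coefficient as in [CGP] and [FFG].

## 2. Notation and results

### 2.1. Groups

Let $F$ be a nonarchimedean local field with residue characteristic $p$ and uniformizer $\varpi$. Let $\mathbf G$ be a connected reductive $F$-group, and let
$$1\to\mu\to G\to \mathbf G(F)\to 1$$
be a topological central extension with $\mu$ finite of order prime to $p$. The case $\mu=1$ is allowed.

By Schur–Zassenhaus, each pro-$p$ subgroup of $\mathbf G(F)$ has a unique pro-$p$ lift to $G$. Root groups and unipotent radicals are increasing unions of pro-$p$ groups, so they also lift uniquely. We identify all these groups with their lifts. By uniqueness, this is compatible with inclusions and conjugation.

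Fix a maximal split torus $\mathbf S$. Let $M$ and $N$ be the preimages in $G$ of its centralizer and normalizer, and put $W=N/M$. Take **any** special point $o$ of the apartment as origin, and so identify the apartment with $V=X_*(\mathbf S)\otimes\mathbb R$.

The group $N$ acts affinely on $V$. An element $m\in M$ acts by a translation $\nu(m)$, normalized by $\nu(\lambda(\varpi)^{-1})=\lambda$. The kernel of $\nu$ is compact, and $X=\nu(M)$ is a lattice. The stabilizer $N_o$ of $o$ maps onto $W$.

There is a reduced root system $\Sigma$ with Weyl group $W$ such that the walls are the hyperplanes $\alpha=k$, for $\alpha\in\Sigma$ and $k\in\mathbb Z$. Write $\alpha(m)=\alpha(\nu(m))\in\mathbb Z$. Let $U_\alpha$ be the full root group on the ray of $\alpha$.

Fix a positive system. It gives $P=MU$, the opposite radical $U^-$, and the modulus character $\delta$ of $P$.

We use the following standard facts of Bruhat–Tits theory ([BT], [T], [KP]; see also [V, §3]).

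**(F1)** The group $U_\alpha$ has a strictly decreasing, exhaustive, separated filtration by open pro-$p$ subgroups $U_{\alpha,k}$, $k\in\mathbb Z$. The group $N$ permutes these as it permutes the affine functions $\alpha+k$. Hence $q_{\alpha,k}=[U_{\alpha,k}:U_{\alpha,k+1}]$ depends only on the $W$-orbit of $\alpha$ and the parity of $k$. Put $q_\alpha=q_{\alpha,0}$ and $U^*_{\alpha,k}=U_{\alpha,k}\setminus U_{\alpha,k+1}$.

**(F2)** Each $u\in U^*_{\alpha,k}$ is uniquely of the form $u=u'\,n(u)\,u''$ with $u',u''\in U_{-\alpha}$ and $n(u)\in N$. Here $u',u''\in U^*_{-\alpha,-k}$, and $n(u)$ acts as the reflection in $\alpha+k=0$.

**(F3)** Let $M_0$ be the preimage of the unique parahoric subgroup of $M/\mu$, and $M_1$ its pro-$p$ Sylow subgroup. Both are normal in $N$. The pro-$p$ Iwahori subgroup of an alcove $C$ factors as
$$I_C=(I_C\cap U)\,M_1\,(I_C\cap U^-).$$
The outer factors are products of the groups $I_C\cap U_\alpha$, and $I_C\cap U_\alpha$ is the largest $U_{\alpha,k}$ with $\alpha+k>0$ on $C$.

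**(F4)** $G=\bigsqcup_{x\in N/M_1}UxI_C$, and likewise with $U^-$ in place of $U$.

**(F5)** The groups $M_0$, $U_{\alpha,-k}$ and $U_{-\alpha,k}$ generate the preimage of a parahoric subgroup of a Levi subgroup of semisimple rank one. Its quotient by the pro-$p$ radical is a finite group with a split BN-pair of rank one. The torus of this finite group is $M_0/M_1$, and its root groups are $U_{\alpha,-k}/U_{\alpha,1-k}$ and $U_{-\alpha,k}/U_{-\alpha,k+1}$.

**(F6)** Let $K$ be the preimage of the parahoric subgroup at $o$. Then $(N\cap K)/M_0=W$, and $K=(U\cap K)(N\cap K)I_C$ whenever $o\in\overline C$.

These facts pass from $\mathbf G(F)$ to $G$ by uniqueness of lifts. For (F4), start from the usual decomposition indexed by $N/M_0$ and use $M\cap UI_{xC}=M_1$, which follows from (F3).

### 2.2. Whittaker functions

Let $\psi$ be a nondegenerate smooth character of $U^-$. Thus, for $\alpha>0$, it is nontrivial on $U_{-\alpha}$ exactly when $\alpha$ is simple. For simple $\alpha$, let $e_\alpha$ be the largest integer such that $\psi$ is nontrivial on $U_{-\alpha,e_\alpha}$. Fix $\kappa\in V$ with $\alpha(\kappa)=e_\alpha$ for all simple $\alpha$. This is the special point attached to $\psi$ in [L1].

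Let $C_0$ be the alcove on which $-1<\alpha<0$ for all $\alpha>0$. Put $I=I_{C_0}$, and give $U^-\cap I$ volume $1$. Put
$$R=\mathbb C[M/M_1]\subset\mathbb C[N/M_1].$$
We write elements of $N$ for their classes in this algebra. The ring $R$ need not be commutative.

Let $\mathcal C$ be the space of locally constant functions on $UM_1\backslash G$ with compact support. The group $G$ acts on it by right translation. For $f\in\mathcal C$ put
$$\hat f(g)=\sum_{m\in M/M_1}\delta(m)^{-1/2}f(mg)\,m,\qquad
\Omega(f)=\int_{U^-}\hat f(u)\psi(u)^{-1}du\ \in R .$$
The integral means its value over any sufficiently large compact open subgroup of $U^-$ (Lemma 3). Define
$$\phi_n(g)=\Omega(g\cdot \mathbf 1_{UnI})\qquad(n\in N_o,\ g\in G).$$
Then $\phi_n(ugi)=\psi(u)\phi_n(g)$ for $u\in U^-$ and $i\in I$. By (F4), $\phi_n$ is determined by its values on $N=MN_o$.

These functions specialize to every depth-zero principal series. Let $(\sigma,E)$ be a finite-dimensional representation of $M/M_1$. Extend $m\mapsto\sigma(m)^{-1}$ linearly to $\check\sigma:R\to\operatorname{End}E$. For $v\in E$, the function
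$$g\mapsto\check\sigma\bigl(\hat{\mathbf 1}_{UnI}(g)\bigr)v$$
is the $I$-fixed vector of the normalized induction $\operatorname{Ind}_P^G\sigma$ that is supported on $PnI$ and equals $v$ at $n$. These vectors form a basis of the $I$-fixed space as $n$ runs over representatives of $W$ and $v$ over a basis of $E$. The Jacquet integral of the $g$-translate of this vector is $\check\sigma(\phi_n(g))v$.

### 2.3. The main theorem

For $\alpha\in\Sigma$ and $k\in\mathbb Z$, and in the second formula for simple $\alpha$ and $e=e_\alpha$, define
$$\theta_{\alpha,k}=q_{\alpha,k}^{-1/2}\sum_{u\in U^*_{-\alpha,k}/U_{-\alpha,k+1}} n(u),\qquad
\gamma_\alpha=q_{\alpha,e}^{-1/2}\sum_{u\in U^*_{-\alpha,e}/U_{-\alpha,e+1}}\psi(u)\,n(u).$$
These finite sums are well defined in $\mathbb C[N/M_1]$ by Lemma 1. Their terms act as the reflections in the walls $\alpha=k$ and $\alpha=e$ respectively.

For simple $\alpha$, define $S_{\alpha,j}$ for all $j\in\mathbb Z$ by
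$$S_{\alpha,e_\alpha}=\gamma_\alpha,\qquad S_{\alpha,j}-S_{\alpha,j-1}=\theta_{\alpha,j}.$$
For $n\in N_o$ lifting $s_\alpha$, the **Demazure–Whittaker operator** is the linear map $T_n:R\to R$ given by
$$T_n(m^{-1})=q_\alpha^{-1/2}\,n\,m^{-1}\,S_{\alpha,\alpha(m)-1}.\tag{1}$$
For $n\in N_o\cap M$, let $T_n$ be left multiplication by $n$.

Call $x\in N$ **relevant** if $\alpha>e_\alpha$ on $xC_0$ for every simple $\alpha$. If $x=mn$ with $n\in N_o$ lifting $w$, this means that for every simple $\alpha$,
$$\alpha(m)>e_\alpha\ \text{ if } w^{-1}\alpha>0,\qquad \alpha(m)\ge e_\alpha\ \text{ if } w^{-1}\alpha<0 .$$
Put $q_w=\prod_{\alpha>0,\,w^{-1}\alpha<0}q_\alpha$.

**Theorem A.**

(a) *If $n\in N_o$ lifts a simple reflection $s_\alpha$, then $T_n$ is invertible and*
$$T_n^{-1}=q_\alpha T_{n^{-1}}+q_\alpha^{1/2}\,n^{-1}\theta_{\alpha,0},$$
*where the last term acts by left multiplication.*

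(b) *If $n=n_1\cdots n_r$, where the $n_i\in N_o$ lift the letters of a reduced word, then $T_n:=T_{n_1}\cdots T_{n_r}$ depends only on $n$. Moreover $\phi_n(g)=T_n\phi_1(g)$ for all $n\in N_o$ and $g\in G$.*

(c) *Let $m\in M$ and $n,n'\in N_o$, with $n'$ lifting $w'$. Then*
$$\phi_n(mn')=\begin{cases}\delta(m)^{-1/2}\,q_{w'}^{-1}\;T_nT_{n'}^{-1}(m^{-1})&\text{if $mn'$ is relevant},\\ 0&\text{otherwise.}\end{cases}$$

(d) *The values $\phi_1(x)$, for relevant $x\in N/M_1$, form a basis of $R$. In particular, the recursion in (b) determines the operators uniquely.*

### 2.4. The Casselman–Shalika formula

Let $\omega$ be a character of $K$ that is trivial on $I$. For $\mu=1$, the spherical case is $\omega=1$. For a cover that splits over the parahoric subgroup, the genuine spherical case is that of a character trivial on a chosen splitting and faithful on $\mu$.

Every $U_{\alpha,0}$ is $K$-conjugate to a subgroup of $I$, so $\omega$ is trivial on it. By (F2), each $w\in W$ therefore has a lift $n_w\in N\cap\ker\omega$. Write $n_\alpha=n_{s_\alpha}$.

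Let $f_\omega\in\mathcal C$ be supported on $UK$, with $f_\omega(uk)=\omega(k)$. Put
$$\phi_\omega(g)=\frac{\Omega(g f_\omega)}{[M_0:M_1]},\qquad \epsilon=\frac1{[M_0:M_1]}\sum_{h\in M_0/M_1}\omega(h)h .$$
Since $G=U^-MK$, the function $\phi_\omega$ is determined by its values on $M$.

The formula involves denominators, which we introduce as follows. Let $Z$ be the set of $2|\mu|$-th powers of lifts of the elements $\lambda(\varpi)$, for $\lambda\in X_*(\mathbf S)$. Commutators of such lifts with elements of $M$ lie in $\mu$. So $Z$ is a central subgroup of $M$, and it is $W$-equivariantly isomorphic to $X_*(\mathbf S)$. It embeds with finite index in $M/M_1$.

Invert the nonzero elements of the central subring $\mathbb C[Z]^W$ of $\mathbb C[N/M_1]$. Then $R$ embeds in a finite-dimensional algebra $R_{\mathcal K}$ over $\mathcal K=\operatorname{Frac}\mathbb C[Z]$.

Choose $\zeta\in Z$ with $\nu(\zeta)$ a positive multiple of $\alpha^\vee$. Since $s_\alpha$ inverts $\zeta$, Lemma 1 gives
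$$\zeta^2\theta_{\alpha,k}=\zeta\theta_{\alpha,k}\zeta^{-1}=\theta_{\alpha,k+\alpha(\zeta)}.$$
So $\sum_{k\ge j}\theta_{\alpha,k}$ is a geometric series. Its sum
$$\Theta_{\alpha,j}=(1-\zeta^2)^{-1}\sum_{j\le k<j+\alpha(\zeta)}\theta_{\alpha,k}$$
is independent of $\zeta$. For $\alpha\in\Sigma$ put
$$c_\alpha=\epsilon\,\bigl(1-q_\alpha^{-1/2}n_\alpha\Theta_{\alpha,0}\bigr).$$
Lemma 6 factors $c_\alpha$ and shows that it is a central unit of $\epsilon R_{\mathcal K}\epsilon$.

**Theorem B.** *The formulas*
$$s_\alpha\star r=-q_\alpha^{-1/2}\,c_\alpha^{-1}\,n_\alpha\, r\,\bigl(\gamma_\alpha+\Theta_{\alpha,e_\alpha+1}\bigr)\qquad(\alpha\text{ simple})$$
*define an action of $W$ on $\epsilon R_{\mathcal K}$. If $\alpha(m)>e_\alpha$ for all simple $\alpha$, then*
$$\phi_\omega(m)=\delta(m)^{-1/2}\prod_{\alpha>0}c_\alpha\ \sum_{w\in W}(-1)^{\ell(w)}\,w\star(\epsilon m^{-1}).$$
*Otherwise $\phi_\omega(m)=0$.*

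The action $\star$ plays the role that the Chinta–Gunnells action [CG] plays for covers of split groups.

### 2.5. Unramified principal series of linear groups

Let $\mu=1$. Define $\pi:R\to\mathbb C[X]$ by $\pi(m^{-1})=z^{\nu(m)}$. By §2.2, the functions $\pi\circ\phi_n$ are the Iwahori Whittaker functions of the unramified principal series. Put $z_\alpha=z^{\alpha^\vee}$ and
$$a_\alpha=(q_{\alpha,0}q_{\alpha,1})^{-1/2},\qquad b_\alpha=(q_{\alpha,1}/q_{\alpha,0})^{1/2},\qquad
c_\alpha(z)=\frac{(1-a_\alpha z_\alpha^{-1})(1+b_\alpha z_\alpha^{-1})}{1-z_\alpha^{-2}}.$$
Call a root **exceptional** if it is $W$-conjugate to a simple root $\beta$ with $b_\beta\ne1$ and $e_\beta$ odd. Put
$$H=\prod_{\alpha>0\text{ exceptional}}\bigl(z_\alpha^{1/2}+b_\alpha z_\alpha^{-1/2}\bigr).$$

**Theorem C.** *Let $\mu=1$. If $n\in N_o$ lifts a simple reflection $s_\alpha$, then $\pi T_n=\mathsf T_\alpha\pi$, where*
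$$\mathsf T_\alpha=c_\alpha(z)\bigl(1-z_\alpha^{e_\alpha}\eta_\alpha s_\alpha\bigr)-1,\qquad
\eta_\alpha=\begin{cases}1&e_\alpha\text{ even},\\ \dfrac{1+b_\alpha z_\alpha}{z_\alpha+b_\alpha}&e_\alpha\text{ odd}.\end{cases}$$
*These operators satisfy the braid relations and $(\mathsf T_\alpha+1)(\mathsf T_\alpha-q_\alpha^{-1})=0$. They give all values of the Iwahori Whittaker functions through Theorem A(c).*

*Put $\lambda=\nu(m)$. The $K$-spherical Whittaker function vanishes at $m$ unless $\lambda-\kappa$ is strictly dominant. In that case its value is*
$$\delta(m)^{-1/2}\,\frac{z^{\kappa}}{H}\prod_{\alpha>0}c_\alpha(z)\ \sum_{w\in W}(-1)^{\ell(w)}\,w\bigl(z^{\lambda-\kappa}H\bigr).\tag{2}$$

## 3. Identities among the wall sums

When a root $\alpha$ is fixed we drop it from the notation, writing $\theta_k,\gamma,S_j,e,q_k$.

**Lemma 1.**

(i) *The sums $\theta_{\alpha,k}$ and $\gamma_\alpha$ are well defined, and $\theta_{\alpha,k}=\theta_{-\alpha,-k}$. Thus $\theta$ depends only on the wall. Conjugation by $N$ permutes the $\theta$'s as $N$ permutes the walls.*

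(ii) *For simple $\alpha$ and all $j,k$,*
$$\theta_k\theta_j=\theta_{2k-j}\theta_k,\qquad \gamma\theta_j=\theta_{2e-j}\gamma,\qquad \gamma(\gamma-\theta_e)=1.\tag{3}$$

*Proof.* (i) Let $\mathsf G$ be the finite group of (F5) at the wall $\alpha=k$. Let $\mathsf H=M_0/M_1$, and let $\mathsf U$, $\mathsf U^-$ be the images of $U_{\alpha,-k}$, $U_{-\alpha,k}$.

The expression $u=u'n(u)u''$ reduces to the Bruhat decomposition in $\mathsf G$, which is unique. So the classes of $u'$, $n(u)$ and $u''$ depend only on the class of $u$, and the sums are well defined.

Uniqueness also gives $n(u^{-1})=n(u)^{-1}$. The equation
$$u''=\bigl(n(u)^{-1}u'^{-1}n(u)\bigr)\,n(u)^{-1}\,u$$
shows that $n(u'')=n(u)^{-1}$ and $(u'')''=u$. Hence $u\mapsto (u'')^{-1}$ is a bijection between the nontrivial elements of the two root groups, in either direction, and it preserves $n(\cdot)$. This proves $\theta_{\alpha,k}=\theta_{-\alpha,-k}$. The last assertion of (i) follows from $x\,n(u)\,x^{-1}=n(xux^{-1})$.

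(ii) The first two relations follow from (i). For the third, take $k=e$ and $q=q_e$. In $\mathbb C[\mathsf G]$ put
$$\mathsf p=q^{-1}\sum_{v\in\mathsf U}v,\qquad \mathsf y=\sum_{u\in\mathsf U^-}\psi(u)u .$$
Let $n\in\mathsf G$ represent the nontrivial Weyl element. Then $\mathsf p\,n\,\mathsf y=0$, because $n^{-1}\mathsf Un=\mathsf U^-$ and $\psi$ is nontrivial on $\mathsf U^-$. For $1\ne v\in\mathsf U$, the decomposition $v=v'n(v)v''$ gives
$$\mathsf p\,n\,v\,\mathsf y=\psi(v'')^{-1}\,n\,n(v)\,\mathsf p\mathsf y .$$
Summing over $v$ and using the bijection from (i), we get
$$\mathsf p\,n\,\mathsf p\mathsf y=q^{-1/2}\,n\gamma\,\mathsf p\mathsf y.\tag{4}$$
On the other hand,
$$\mathsf p\,n\,\mathsf p\,n^{-1}\mathsf p=q^{-1}\sum_{u\in\mathsf U^-}\mathsf pu\mathsf p=q^{-1}\mathsf p+q^{-1/2}\mathsf p\,\theta_e\,\mathsf p .$$
Multiply this on the right by $\mathsf y$, and apply (4), which is linear in $n$, to both sides. The result is
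$$\gamma^2\,\mathsf p\mathsf y=(1+\theta_e\gamma)\,\mathsf p\mathsf y.$$
The elements $h\mathsf p\mathsf y$, for $h\in\mathsf H$, are nonzero and have disjoint supports. Hence $\gamma^2=1+\theta_e\gamma=1+\gamma\theta_e$. ∎

Write $S_j=\sum_kS_j^{(k)}$, where $S_j^{(k)}$ collects the terms acting as the reflection in $\alpha=k$.

**Lemma 2.** *For every $j\in\mathbb Z$,*
$$\sum_kS_j^{(k)}\,S_{2k-j-1}=1.\tag{5}$$
*Consequently, if $n\in N_o$ lifts $s_\alpha$, then $T_n$ is invertible and*
$$T_n^{-1}(m^{-1})=q_\alpha^{1/2}\,n^{-1}m^{-1}S_{\alpha(m)}.\tag{6}$$

*Proof.* The proof of (5) uses only (3), so we may shift indices and assume $e=0$.

First let $j\ge0$. Then $S_j=\gamma+\theta_1+\dots+\theta_j$, and
$$\gamma S_{-j-1}=\gamma(\gamma-\theta_0-\theta_{-1}-\dots-\theta_{-j})=1-\sum_{k=1}^j\theta_k\gamma .$$
So the left side of (5) is $1+\sum_{k=1}^j\theta_k(S_{2k-j-1}-S_0)$. For $1\le k\le j$,
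$$S_{2k-j-1}-S_0=(S_{k-1}-S_0)-(S_{k-1}-S_{2k-j-1})=\sum_{d=1}^{k-1}\theta_{k-d}-\sum_{d=1}^{j-k}\theta_{k-d}.$$
The left side of (5) therefore equals
$$1+\sum_{d=1}^{j-1}\Bigl(\sum_{k=d+1}^{j}\theta_k\theta_{k-d}-\sum_{k=1}^{j-d}\theta_k\theta_{k-d}\Bigr).$$
Each bracket vanishes, because $\theta_{k+d}\theta_k=\theta_k\theta_{k-d}$ by (3).

Now let $j<0$. The elements $\gamma^\dagger=\gamma-\theta_0$ and $\theta_k^\dagger=-\theta_{-k}$ also satisfy (3). The sequence they define is $S_i^\dagger=S_{-1-i}$. The case already proved, applied to them with index $-1-j$, is (5) after the substitution $k\mapsto-k$.

Finally, let $T'$ be the operator defined by the right side of (6), and put $l=\alpha(m)$. If $x\in N$ acts as the reflection in $\alpha=k$, then $n^{\pm1}m^{-1}x=m'^{-1}$ with $\alpha(m')=2k-l$. Hence
$$T_nT'(m^{-1})=m^{-1}\sum_kS_l^{(k)}S_{2k-l-1},\qquad T'T_n(m^{-1})=m^{-1}\sum_kS_{l-1}^{(k)}S_{2k-l}.$$
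Both equal $m^{-1}$ by (5). ∎

Theorem A(a) follows from (6), since $S_l=S_{l-1}+\theta_l$ and $m^{-1}\theta_l=\theta_0m^{-1}$.

## 4. Proof of Theorem A

### 4.1. The Jacquet integral

The following argument is standard (compare [CS, §§1–2]). For a compact open subgroup $J\subset U^-$ put
$$E_Jf=\operatorname{vol}(J)^{-1}\int_J\psi(u)^{-1}\,uf\,du .$$

**Lemma 3.** *Let $f\in\mathcal C$. For all sufficiently large $J$, the function $E_Jf$ is supported in $PU^-$. The integral defining $\Omega(f)$ stabilizes, and $\Omega(f)=\Omega(E_Jf)$.*

*Proof.* Order the cells $PwU^-$ so that each initial union is closed and $PU^-$ comes last. Suppose that $f$ vanishes on the cells preceding $PwU^-$, where $w\neq1$. Then the support of $f$ in $PwU^-$ is compact modulo $P$, so it lies in $PwJ$ for some $J$.

Choose a simple $\alpha$ with $w\alpha<0$. Enlarge $J$ so that it contains some $u_0\in U_{-\alpha}$ with $\psi(u_0)\ne1$. The function $E_Jf$ still vanishes on the preceding cells. On $PwU^-$ it is supported in $PwJ$, and it transforms by $\psi$ under right translation by $J$. For $g\in Pw$ we have $gu_0\in Ug$, so $E_Jf(g)=0$. Thus $E_Jf$ vanishes on $PwU^-$.

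Since $E_{J'}E_J=E_{J'}$ for $J'\supset J$, induction proves the first claim. For such a $J$, the restriction of $\widehat{E_Jf}$ to $U^-$ has compact support. Its integral against $\psi^{-1}$ over any $J'\supset J$ equals that of $\hat f$. This proves the rest. ∎

We will use repeatedly that
$$x'\cdot\mathbf 1_{UxI_C}=\mathbf 1_{Uxx'^{-1}I_{x'C}}\qquad(x,x'\in N).\tag{7}$$

Let $n\in N_o$ lift $w$, and put $D=mnC_0$. By (7), $\phi_n(mn)=\Omega(\mathbf 1_{Um^{-1}I_D})$. By (F3), the restriction of $\hat{\mathbf 1}_{Um^{-1}I_D}$ to $U^-$ is $\delta(m)^{1/2}m^{-1}$ on $U^-\cap I_D$ and zero elsewhere. The group $U^-\cap I_D$ has volume $\delta(m)^{-1}q_w^{-1}$, and $\psi$ is trivial on it exactly when $mn$ is relevant. Therefore
$$\phi_n(mn)=\begin{cases}\delta(m)^{-1/2}q_w^{-1}\,m^{-1}&\text{if $mn$ is relevant},\\0&\text{otherwise.}\end{cases}\tag{8}$$

### 4.2. Rank one

Fix a simple root $\alpha$ and a lift $n\in N_o$ of $s_\alpha$. Write $U^{\pm}=U_{\pm\alpha}\ltimes Y^\pm$, where $U^+=U$ and $Y^\pm$ is the product of the remaining root groups.

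Put $v_k=\operatorname{vol}(U_{-\alpha,k})$, normalized by $v_0=1$, and put $Q=q_0q_1$. Checking $k=0,1$ and using $v_{k+2}=Q^{-1}v_k$, we find
$$v_{k+1}\,q_k^{1/2}\,Q^{k/2}=q_0^{-1/2}\qquad(k\in\mathbb Z).\tag{9}$$

The character $\delta$ factors through $\nu$, and its value at $\alpha^\vee$ is $Q$. Indeed, take $u_i\in U^*_{-\alpha,i}$ for $i=0,1$. The element $n(u_1)n(u_0)$ translates by $\alpha^\vee$, so it scales the measure of $U_\alpha$ by $Q$. It is a product of compact elements normalizing $Y^+$, so it preserves the measure of $Y^+$.

Extend $\delta$ to a function on $N$ by $\delta(mn')=\delta(m)$ for $n'\in N_o$. Define
$$\Omega_\alpha(f)=\lim_{k\to-\infty}\int_{U_{-\alpha,k}}\hat f(u)\psi(u)^{-1}du$$
whenever this sequence is eventually constant.

**Lemma 4.** *Let $x\in N$, and let $D$ be an alcove on which $j<\alpha<j+1$. Then*
$$\Omega_\alpha(\mathbf 1_{UxI_D})=\begin{cases}v_{j+1}\,\delta(x)^{-1/2}\,x&\text{if } x\in M\text{ and }j\ge e,\\ q_0^{-1/2}\,\delta(x)^{-1/2}\,x\,S_j&\text{if }x\in Mn\text{ and }j\ge e,\\ 0&\text{otherwise.}\end{cases}$$

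*Proof.* Let $m\in M$. If $u\in U_{-\alpha,j+1}$, then $mu\in UmI_D$. If $u\in U^*_{-\alpha,k}$ with $k\le j$, then $u'\in U$ and $u''\in U_{\alpha,-k}\subset I_D$, so $mu\in U\,m\,n(u)\,I_D$. Together with (F4), this settles all cases with $x\notin Mn$.

Let $x\in Mn$. Only the shells $U^*_{-\alpha,k}$ with $k\le j$ contribute. On such a shell, $x\,n(u)^{-1}$ translates by $x(o)-k\alpha^\vee$. Hence
$$\hat{\mathbf 1}_{UxI_D}(u)=\delta(x)^{-1/2}Q^{k/2}\,x\,n(u)^{-1}.$$
Substituting $u\mapsto u^{-1}$ gives
$$\int_{U^*_{-\alpha,k}}\psi(u)^{-1}n(u)^{-1}du=v_{k+1}q_k^{1/2}\cdot\begin{cases}\theta_k&k>e,\\ \gamma&k=e,\\ 0&k<e.\end{cases}$$
The last case holds because $n(u)$ is constant on cosets of $U_{-\alpha,k+1}$, and $\psi$ is nontrivial on that group. Now sum over $k\le j$ and use (9). ∎

**Proposition 5.** *Let $C$ be an alcove on which $-1<\alpha<0$. Put $f=\mathbf 1_{UI_C}$ and $f'=\mathbf 1_{UnI_C}$. Then $\Omega(gf')=T_n\,\Omega(gf)$ for all $g\in G$.*

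*Proof.* We first show that for all $g\in G$ both sides of
$$\Omega_\alpha(gf')=T_n\,\Omega_\alpha(gf)\tag{10}$$
exist and are equal.

The functional $\Omega_\alpha$ is invariant under $Y^+$ and transforms by $\psi$ under $U_{-\alpha}$. Since $U_{-\alpha}Y^+=nUn^{-1}$, (F4) gives $G=U_{-\alpha}Y^+NI_C$. So we may assume $g\in N$. If $g\notin M\cup Mn$, both sides vanish by (7) and Lemma 4.

Let $m\in M$, and put $l=\alpha(m)$ and $A=\delta(m)^{1/2}Q^{-l/2}$. Conjugation by $m$ shows that $q_l=q_0$. So (9) gives $v_l=Q^{-l/2}$ and $v_{l+1}=q_0^{-1}Q^{-l/2}$. Also $\delta(n^{\pm1}m^{-1})^{-1/2}=A$.

For $g=m$, apply Lemma 4 with $j=l-1$. If $l-1<e$, both sides of (10) vanish. Otherwise
$$\Omega_\alpha(gf)=A\,m^{-1},\qquad \Omega_\alpha(gf')=A\,q_0^{-1/2}\,n\,m^{-1}S_{l-1},$$
and (10) is the definition (1).

For $g=mn$, apply Lemma 4 with $j=l$. If $l<e$, both sides vanish. Otherwise
$$\Omega_\alpha(gf)=A\,q_0^{-1/2}\,n^{-1}m^{-1}S_l,\qquad \Omega_\alpha(gf')=A\,q_0^{-1}\,m^{-1},$$
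and (10) is (6). This proves (10).

Now fix $g$. Choose $J$ such that $E_Jgf$ and $E_Jgf'$ are both supported in $PU^-$. By Fubini's theorem for compactly supported functions,
$$\Omega(gf)=\int_{Y^-}\Omega_\alpha(yE_Jgf)\,\psi(y)^{-1}dy,$$
and likewise for $f'$. On $I_C$-fixed vectors, $yE_Jg$ acts as one finite linear combination of elements of $G$. So (10) applies to the integrands, and the proposition follows. ∎

### 4.3. The recursion and the basis

Let $n$ be as above, and let $n'\in N_o$ lift $w$, where $\ell(s_\alpha w)>\ell(w)$. Then $-1<\alpha<0$ on $n'C_0$. Proposition 5 with $C=n'C_0$, together with (7), gives $\phi_{nn'}(g)=T_n\phi_{n'}(g)$. Hence, for lifts $n_i\in N_o$ of the letters of a reduced word,
$$\phi_{n_1\cdots n_r}(g)=T_{n_1}\cdots T_{n_r}\phi_1(g).\tag{11}$$
For $h\in N_o\cap M$, the definition gives $\phi_h(g)=h\,\phi_1(g)$.

**Proof of (d).** Write $R=\bigoplus_{\lambda\in X}R_\lambda$, where $R_\lambda$ is spanned by the $m^{-1}$ with $\nu(m)=\lambda$. These spaces all have the same finite dimension.

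Let $W$ act on $X$ by $w\cdot\lambda=\kappa+w(\lambda-\kappa)$. Let $\ell(\lambda)$ be the least length of an element $w$ for which $w(\lambda-\kappa)$ is dominant. Fix a $W$-invariant Euclidean norm on $V$. Define the *height* of $\lambda$ to be the pair $(|\lambda-\kappa|,\ell(\lambda))$, ordered lexicographically. Only finitely many points of $X$ lie below a given height.

Let $n$ lift a simple reflection $s_\alpha$. By (6), $T_n^{-1}$ maps $R_\lambda$ into the sum of the $R_{\lambda'}$ with $\lambda'$ on the segment from $\lambda$ to $s_\alpha\cdot\lambda$. Interior points of this segment are strictly closer to $\kappa$ than its endpoints. The component $R_\lambda\to R_{s_\alpha\cdot\lambda}$ is
$$r\mapsto q_\alpha^{1/2}n^{-1}r\gamma\qquad\text{or}\qquad r\mapsto q_\alpha^{1/2}n^{-1}r(\gamma-\theta_e).$$
In either case it is bijective, by (3).

Now let $n\in N_o$ lift an arbitrary $w$, and put $\lambda=\nu(m)$. Let $W_\lambda$ be the stabilizer of $\lambda-\kappa$. The element $mn$ is relevant exactly when $\lambda-\kappa$ is dominant and $w$ is the longest element of $W_\lambda w$. The map $(\lambda,w)\mapsto w^{-1}\cdot\lambda$ is a bijection from the set of such pairs onto $X$.

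Fix such a pair. Write $w=w_\lambda w_1$, where $w_\lambda$ is the longest element of $W_\lambda$ and $w_1$ is the shortest element of $W_\lambda w$. Then $\ell(w^{-1}\cdot\lambda)=\ell(w_1)$. Take $n=n_1\cdots n_r$ lifting a reduced word that begins with a word for $w_\lambda$. By (8) and (11), $\phi_1(mn)$ is a nonzero multiple of $T_{n_r}^{-1}\cdots T_{n_1}^{-1}(m^{-1})$.

The first $\ell(w_\lambda)$ operators applied map $R_\lambda$ bijectively onto itself. Consider the remaining $\ell(w_1)$ steps. The component that reflects at every step is a bijection $R_\lambda\to R_{w^{-1}\cdot\lambda}$. Every other component either moves closer to $\kappa$ at some step or uses fewer than $\ell(w_1)$ reflections, so it ends at smaller height.

Thus the values $\phi_1(x)$, for relevant $x$, are block triangular with respect to the monomial basis of $R$, with invertible diagonal blocks. This proves (d).

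**Proof of (b) and (c).** Two reduced factorizations of $n$ give operators that agree on all $\phi_1(g)$, by (11). By (d) these operators are equal, which proves (b). It follows that $\phi_n(g)=T_nT_{n'}^{-1}\phi_{n'}(g)$. Take $g=mn'$ and apply (8) to obtain (c). ∎

## 5. Proof of Theorem B

The element $\epsilon$ is the idempotent of a character of the finite normal subgroup $M_0/M_1$ of $N/M_1$. So each $x\in N$ either commutes with $\epsilon$ or satisfies $\epsilon x\epsilon=0$.

Each $n_w$ commutes with $\epsilon$, and $\epsilon n_w$ depends only on $w$. Thus $W$ acts on $\mathcal E=\epsilon R_{\mathcal K}\epsilon$ by conjugation. By Lemma 1, each $\theta_{\alpha,k}$ commutes with $M_0$. Hence $c_\alpha\in\mathcal E$, and $w(c_\alpha)=c_{w\alpha}$. Inside $\mathcal E$ we write $1$ for $\epsilon$.

**Lemma 6.** *For each $\alpha\in\Sigma$ there are a central unit $y$ of $\epsilon R\epsilon$ and numbers $a,b>0$ with $ab=q_\alpha^{-1}$ such that*
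$$c_\alpha=\frac{(1-ay^{-1})(1+by^{-1})}{1-y^{-2}}.$$
*The element $c_\alpha$ is a central unit of $\mathcal E$, and $c_\alpha+c_{-\alpha}=1+q_\alpha^{-1}$.*

*Proof.* By (F5), the terms of $\theta_k$ lie in a single coset $M_0x_k$. So $\epsilon\theta_k=t_k\sigma_k$, where $t_k\ge0$ and $\sigma_k$ is $\epsilon x_k$ times a scalar of modulus one. In particular $t_0=q_\alpha^{1/2}-q_\alpha^{-1/2}$ and $\sigma_0=\epsilon n_\alpha$. Let $\mathcal D=\{k:t_k\neq0\}$.

Both $\epsilon$ and $\theta_k$ are fixed by the conjugate-linear anti-involution $x^*=x^{-1}$, and they commute. So for $k\in\mathcal D$ we have $\sigma_k^2=\sigma_k\sigma_k^*=\epsilon$. In particular $\epsilon x_k\epsilon\ne0$, so $x_k$ commutes with $\epsilon$. Lemma 1 now gives
$$t_{2k-j}=t_j,\qquad \sigma_k\sigma_j\sigma_k=\sigma_{2k-j}\qquad(j,k\in\mathcal D).$$

The set $\mathcal D$ contains $0$ and $\alpha(\zeta)\neq0$, and it is stable under reflection in each of its points. Therefore $\mathcal D=d\mathbb Z$ for some $d\ge1$, and $t_{k+2d}=t_k$. Moreover $y=\sigma_k\sigma_{k+d}$ is independent of $k\in\mathcal D$. It is a unit of $\epsilon R\epsilon$, and $\sigma_0\sigma_{jd}=y^j$.

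The algebra $\epsilon R\epsilon$ is spanned by the elements $\epsilon m$ with $m$ commuting with $\epsilon$. Conjugation by such an $m$ sends $\sigma_k$ to $\sigma_{k+\alpha(m)}$, so it fixes $y$. Thus $y$ is central.

For the grading of $\epsilon R\epsilon$ by $\alpha(m)$, the unit $y$ is homogeneous of nonzero degree. So a nonzero Laurent polynomial in $y$ is not a zero divisor. It is therefore invertible in the finite-dimensional $\mathcal K$-algebra $\mathcal E$.

We have $\epsilon n_\alpha\theta_{jd}=t_{jd}\,y^j$ and $\epsilon\zeta^{-2}=y^{\alpha(\zeta)/d}$. Summing the geometric series gives
$$\epsilon n_\alpha\Theta_{\alpha,0}=\frac{t_0+t_dy}{1-y^2},\qquad\text{so}\qquad
c_\alpha=\frac{1+q_\alpha^{-1/2}t_d\,y^{-1}-q_\alpha^{-1}y^{-2}}{1-y^{-2}} .$$
Choose $a,b>0$ with $ab=q_\alpha^{-1}$ and $b-a=q_\alpha^{-1/2}t_d$. This gives the factorization and shows that $c_\alpha$ is a central unit.

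Finally, $s_\alpha(y)=\sigma_0y\sigma_0=y^{-1}$. So $c_{-\alpha}$ is obtained from $c_\alpha$ by $y\mapsto y^{-1}$, and adding the two gives $1+q_\alpha^{-1}$. ∎

**Reduction to a symmetrizer.** By (1), $T_{n_\alpha}$ commutes with left multiplication by $\epsilon$. Let $T_w$ be the restriction of $T_{n_w}$ to $\epsilon R$. It depends only on $w$. By Theorem A(b), it is the product of the $T_s$ along any reduced word for $w$.

Since $\epsilon\, q_\alpha^{1/2}n_\alpha^{-1}\theta_0=(q_\alpha-1)\epsilon$, Theorem A(a) becomes
$$(T_{s_\alpha}+1)(T_{s_\alpha}-q_\alpha^{-1})=0.\tag{12}$$
By (F4) and (F6), $f_\omega=\sum_w\sum_{h\in M_0/M_1}\omega(h)\mathbf 1_{Uhn_wI}$. Hence
$$\phi_\omega(m)=\sum_{w\in W}T_w\bigl(\epsilon\,\phi_1(m)\bigr).\tag{13}$$

**The Weyl group action.** For $l=\alpha(m)$ we have $S_{l-1}=\gamma+\Theta_{e+1}-\Theta_l$ and $m^{-1}\Theta_l=\Theta_0m^{-1}$. So (1) can be rewritten as
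$$T_n(r)=q_\alpha^{-1/2}\,n\,r\,(\gamma+\Theta_{e+1})-q_\alpha^{-1/2}\,n\,\Theta_0\,r.\tag{14}$$
This operator is $\mathbb C[Z]^W$-linear. Thus the $T_w$, and the relations among them, extend to $\epsilon R_{\mathcal K}$.

Write $\mathsf s_\alpha$ for the operator $r\mapsto s_\alpha\star r$. Then (14) says that
$$T_{s_\alpha}+1=c_\alpha(1-\mathsf s_\alpha).\tag{15}$$
Since $c_\alpha$ is central, $\mathsf s_\alpha\,\xi=s_\alpha(\xi)\,\mathsf s_\alpha$ for all $\xi\in\mathcal E$.

By (12) and Lemma 6, $(T_{s_\alpha}+1)^2=(c_\alpha+c_{-\alpha})(T_{s_\alpha}+1)$. Substituting (15) gives $c_\alpha c_{-\alpha}(\mathsf s_\alpha^2-1)=0$. Hence $\mathsf s_\alpha^2=1$.

The group $W$ acts faithfully on $\mathcal K$. By Dedekind's lemma, an operator on $\epsilon R_{\mathcal K}$ has at most one expression as a sum over $w\in W$ of $w$-semilinear operators.

Let $w=s_{\alpha_1}\cdots s_{\alpha_r}$ be a reduced word, and expand $T_w$ by (15). The $w$-semilinear part is
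$$(-1)^r\prod_{\alpha>0,\ w^{-1}\alpha<0}c_\alpha\ \cdot\ \mathsf s_{\alpha_1}\cdots\mathsf s_{\alpha_r},\tag{16}$$
and all other parts belong to shorter elements of $W$. Hence $\mathsf s_{\alpha_1}\cdots\mathsf s_{\alpha_r}$ depends only on $w$. So the $\mathsf s_\alpha$ satisfy the braid relations, and $\star$ is an action of $W$.

**The symmetrizer.** Put $\Pi=\prod_{\alpha>0}c_\alpha$ and $B=\Pi^{-1}\sum_wT_w$. Let $B_w$ be the $w$-semilinear part of $B$.

For simple $\alpha$, the sum $\sum_wT_w$ has $1+T_{s_\alpha}$ as a left factor, and $\Pi c_\alpha^{-1}$ is fixed by $s_\alpha$. So (15) gives $\mathsf s_\alpha B=-B$, that is, $B_{s_\alpha w}=-\mathsf s_\alpha B_w$.

For the longest element $w_0$, (16) gives $B_{w_0}=(-1)^{\ell(w_0)}\,w_0\star$. Therefore $B_w=(-1)^{\ell(w)}\,w\star$ for every $w$, and
$$\sum_wT_w=\prod_{\alpha>0}c_\alpha\sum_w(-1)^{\ell(w)}\,w\star .$$
Combine this with (13), and with (8) for $n=1$. This proves Theorem B. ∎

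## 6. Proof of Theorem C, and examples

Take $\mu=1$ and $\omega=1$. The map $\pi$ extends to the homomorphism $\mathbb C[N/M_1]\to\mathbb C[X\rtimes W]$ given by the action on $V$. It is injective on $\mathbb C[Z]$, so it extends to the localizations. Also $\pi(\epsilon)=1$.

The product $n_\alpha n(u)$, for $u\in U^*_{-\alpha,k}$, translates by $-k\alpha^\vee$, so it maps to $z_\alpha^k$. The sum of a nontrivial character over the nontrivial elements of a finite group is $-1$. Hence, with $a=a_\alpha$ and $b=b_\alpha$,
$$\pi(q_0^{-1/2}n_\alpha\theta_k)=\begin{cases}(1-ab)z_\alpha^k&k\text{ even},\\(b-a)z_\alpha^k&k\text{ odd},\end{cases}\qquad
\pi(q_0^{-1/2}n_\alpha\gamma)=\begin{cases}-ab\,z_\alpha^e&e\text{ even},\\-a\,z_\alpha^e&e\text{ odd}.\end{cases}$$
Summing geometric series gives $\pi(c_\alpha)=c_\alpha(z)$ and
$$\pi\bigl(q_0^{-1/2}n_\alpha(\gamma+\Theta_{e+1})\bigr)=\frac{z_\alpha^e\,(z_\alpha-a)}{1-z_\alpha^2}\cdot\begin{cases}z_\alpha+b&e\text{ even},\\1+bz_\alpha&e\text{ odd}.\end{cases}$$
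The right side is $-c_\alpha(z)z_\alpha^e\eta_\alpha$. Thus
$$\pi(s_\alpha\star r)=z_\alpha^{e_\alpha}\eta_\alpha\,s_\alpha(\pi(r)).$$
The assertions about $\mathsf T_\alpha$ now follow from (12), (15), Theorem A and the surjectivity of $\pi$.

It remains to prove (2). Suppose that $\beta$ is simple and $b_\beta\ne1$. Since $q_{\beta,\beta(m)}=q_{\beta,0}$ for all $m\in M$, we have $\beta(X)\subset2\mathbb Z$. So $\beta$ lies on no simple bond of the Dynkin diagram, and it is therefore conjugate to no other simple root.

It follows that a simple root $\alpha$ is exceptional exactly when $\eta_\alpha\neq1$. The reflection $s_\alpha$ permutes the positive exceptional roots other than $\alpha$, so $s_\alpha(H)/H=\eta_\alpha$. Also $s_\alpha(z^{-\kappa})/z^{-\kappa}=z_\alpha^{e_\alpha}$. Hence
$$\pi(w\star r)=z^\kappa H^{-1}\,w\bigl(z^{-\kappa}H\,\pi(r)\bigr)$$
for simple reflections $w$, and so for all $w$. Theorem B now gives (2). ∎

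In the examples, $q$ is the order of the residue field of $F$. The indices $q_{\alpha,k}$ are read from the local Dynkin diagram [T].

**Example 1 (the case of [FFG]).** Let $\mathbf G$ be unramified, $o$ hyperspecial, and $\psi$ unramified. A root of type $\mathrm{SL}_2$ has $q_{\alpha,0}=q_{\alpha,1}$ and $e_\alpha=-1$. Then
$$\mathsf T_\alpha=\frac{1-q_\alpha^{-1}z_\alpha^{-1}}{1-z_\alpha}\,s_\alpha-\frac{1-q_\alpha^{-1}}{1-z_\alpha}.$$
A root of type $\mathrm{SU}_3$ has $q_{\alpha,0}=q_{\alpha,1}^3$ and $e_\alpha=-2$. Our $z_\alpha$ is then their $\mathbf z^{\alpha^\vee/2}$. In both cases $\mathsf T_\alpha$ is their operator, and $H=1$.

**Example 2 (inner forms of general linear groups).** Let $G=\mathrm{GL}_r(D)$, where $D$ is a central division algebra of degree $d$, and take all $e_\alpha=-1$. Every $q_{\alpha,k}$ equals $q^d$. Formula (2) becomes
$$\delta(m)^{-1/2}\prod_{i<j}\bigl(1-q^{-d}z_j/z_i\bigr)\,s_\lambda(z_1,\dots,z_r),$$
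where $s_\lambda$ is the Schur function.

**Example 3 (an exceptional root).** Let $G$ be unramified $\mathrm{SU}_3$, and let $o$ be the special vertex that is not hyperspecial. Then $(q_{\alpha,0},q_{\alpha,1})=(q,q^3)$. The jumps of index $q$ come from the commutator subgroup of the root group, so $e_\alpha$ is odd for every $\psi$.

Take $e_\alpha=-1$ and $\nu(m)=j\alpha^\vee$ with $j\ge0$. Formula (2) becomes
$$\delta(m)^{-1/2}\,(1-q^{-2}z_\alpha^{-1})\,(\chi_j+q\,\chi_{j-1}),\qquad \chi_j=\frac{z_\alpha^{j+1}-z_\alpha^{-j-1}}{z_\alpha-z_\alpha^{-1}}.$$
Compared with the hyperspecial vertex, one of the two linear factors has disappeared, and a sum of two Weyl characters has replaced the single one.

## References

[B1] B. Brubaker, V. Buciumas, D. Bump, H. Gustafsson, *Colored vertex models and Iwahori Whittaker functions*, Selecta Math. 30 (2024), Paper 78.

[B2] B. Brubaker, V. Buciumas, D. Bump, H. Gustafsson, *Metaplectic Iwahori Whittaker functions and supersymmetric lattice models*, arXiv:2012.15778.

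[BBL] B. Brubaker, D. Bump, A. Licata, *Whittaker functions and Demazure operators*, J. Number Theory 146 (2015), 41–68.

[BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local I, II*, Publ. Math. IHÉS 41 (1972) and 60 (1984).

[CG] G. Chinta, P. Gunnells, *Constructing Weyl group multiple Dirichlet series*, J. Amer. Math. Soc. 23 (2010).

[CGP] G. Chinta, P. Gunnells, A. Puskás, *Metaplectic Demazure operators and Whittaker functions*, Indiana Univ. Math. J. 66 (2017), 1045–1064.

[CS] W. Casselman, J. Shalika, *The unramified principal series of p-adic groups II*, Compositio Math. 41 (1980), 207–231.

[FFG] C. Frechette, S. Friedberg, H. Gustafsson, *Iwahori Whittaker functions for unramified quasi-split groups*, arXiv:2610.37614.

[GGK] F. Gao, N. Gurevich, E. Karasiewicz, *Genuine pro-p Iwahori–Hecke algebras, Gelfand–Graev representations, and some applications*, arXiv:2204.13053.

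[GK] N. Gurevich, E. Karasiewicz, *The twisted Satake transform and the Casselman–Shalika formula for quasi-split groups*, IMRN 2022, no. 14.

[HKP] T. Haines, R. Kottwitz, A. Prasad, *Iwahori–Hecke algebras*, J. Ramanujan Math. Soc. 25 (2010).

[KP] T. Kaletha, G. Prasad, *Bruhat–Tits theory: a new approach*, Cambridge University Press, 2023.

[L1] Y. Luo, *Iwahori component of the Gelfand–Graev representation for reductive groups*, arXiv:2607.17163.

[L2] Y. Luo, *A tale of two idempotents: Casselman–Shalika and spherical genericity*, arXiv:2607.28354.

[Mc] P. McNamara, *The metaplectic Casselman–Shalika formula*, arXiv:1103.4653.

[PP] M. Patnaik, A. Puskás, *On Iwahori–Whittaker functions for metaplectic groups*, arXiv:1509.01594.

[T] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979), 29–69.

[V] M.-F. Vignéras, *The pro-p-Iwahori Hecke algebra of a reductive p-adic group I*, Compositio Math. 152 (2016).
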